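\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\val}{\mathrm{val}}
\newcommand{\upperval}{\mathrm{val}^{\uparrow}}
\newcommand{\lowerval}{\mathrm{val}^{\downarrow}}
\newcommand{\sketch}{\noindent\emph{Sketch of proof.} }

\title{Blackwell Games on $G_{\delta\sigma}$ Sets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a Blackwell game two players choose simultaneously from finite sets of
moves, for infinitely many rounds. Vervoort proved that such a game has a
value when the winning set is $G_{\delta\sigma}$. We give a short proof that
uses only the minimax theorem for matrices and Fatou's lemma. The lower value
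is replaced by a combinatorial quantity that can take only finitely many
values at each position. The proof needs no auxiliary game of perfect
information, no theory of truncated subgames, and no prior determinacy theorem
for games of more than one round.
\end{abstract}

\section{Introduction}

Suppose that two people play Matching Pennies for ever, and that the first is
to receive a dollar if the proportion of matches fails to converge to $1/2$.
This game is easy: the second player tosses his coin fairly, and almost surely
pays nothing. Now replace the rule by any other of the same form. There is a
countable list of events, each recognizable in the round in which it occurs,
and the first player wins if some event on the list occurs infinitely often.
(Above, the $k$th event is that the proportion differs from $1/2$ by more than
$1/k$.) Rules of this form describe exactly the $G_{\delta\sigma}$ sets of
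plays. Does every such game have a fair price?

The first player might argue for a price $c$ by writing a number between $0$
and $1$ next to every position, with $c$ at the start. She shows that in each
round she can keep the number from decreasing on average, and that along every
play she loses it is eventually $0$. Then she wins with probability at least
$c$. We will also make her write these numbers with finite precision, allowing
one more binary digit in each round. The resulting table will be called a
\emph{certificate}. We show that the second player can hold her to the best
price she can certify, up to the sum of the rounding errors.

\medskip
Blackwell \cite{Blackwell} introduced these games and proved that they are
determined for $G_\delta$ winning sets. Orkin \cite{Orkin} extended this to
Boolean combinations of $G_\delta$ sets, and Vervoort
\cite[Theorem 3.10]{Vervoort} to $G_{\delta\sigma}$ sets. We know of two earlier
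routes to the last result. Vervoort's own goes through finite games, truncated
subgames, the extension of strategies along nested series of such subgames,
the determinacy of open games, and a compactness argument for unions of open
sets. The other is Martin's theorem \cite{Martin98}, which covers all bounded
Borel payoffs; see also Maitra and Sudderth \cite{MS}. Martin builds an
auxiliary game of perfect information and translates a winning strategy of
either player back to the Blackwell game. The determinacy of the auxiliary game
has to be supplied separately, by Borel determinacy \cite{Martin75} or, for the
sets considered here, by the argument of Davis \cite{Davis}.

Our proof borrows from both routes. The plan of enlarging the $G_\delta$ pieces
to open sets, one at a time, is Vervoort's adaptation of Davis's argument. So
is the device of minimizing over open supersets and patching them together.
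Functions on positions that can be maintained in every one-round game come from
\cite{Martin98,MS}. Flesch and Solan \cite{FS} call them Martin functions, and
restarting them along a play is a technique used in \cite{AFPS}. Taking the
largest of a family of subsolutions is Perron's method from potential theory.

What is new here, as far as we know, is to run the enlargement on rounded
certificates instead of on strategies. This removes work in three places.
\begin{itemize}
\item Certificates are joined by a pointwise inequality. This replaces the
theory of truncated subgames and their nested series.
\item The maxima and minima involved are attained, so each enlargement costs
exactly nothing, and there are no errors to control along the way.
\item The best certified prices stabilize under successive enlargements, and
their limit directly gives the second player his strategy. This replaces finite
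games, open games and compactness.
\end{itemize}
In \cite{Martin98,MS,FS} the functions on positions are obtained from the
determinacy of games of perfect information. Here they are obtained directly,
and Davis's theorem for finite move sets comes out of the same argument
(Remark~\ref{Davis-Remark}). We do not reprove Martin's theorem for higher
Borel classes.

\section{Definitions and Basic Lemmas}

\subsection{Plays, Strategies and Values}

Fix finite nonempty sets $X$ and $Y$ of moves for players I and II, and let
$Z=X\times Y$. The set of \emph{plays} is $W=Z^{\mathbb N}$, and the set of
\emph{positions} is $P=Z^{<\omega}$. We write $e$ for the empty position, $|p|$
for the length of $p$, and $p\subseteq q$ if $q$ extends or equals $p$. The
\emph{successors} of $p$ are the positions $pz$ with $z\in Z$. A play $w$
\emph{hits} its initial segments $w_{|n}$, and $[p]$ is the set of plays that
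hit $p$. The sets $[p]$ form a base for the topology of $W$. A $G_\delta$ set
is a countable intersection of open sets, and a $G_{\delta\sigma}$ set is a
countable union of $G_\delta$ sets.

\begin{defn}
A \emph{strategy} $\sigma$ for player I gives a probability distribution
$\sigma(p)$ on $X$ for every position $p$. A strategy $\tau$ for player II does
the same with $Y$. Together they define a Borel probability measure
$\mu_{\sigma,\tau}$ on $W$ by
\[
\mu_{\sigma,\tau}[p(x,y)]=\mu_{\sigma,\tau}[p]\;\sigma(p)(x)\;\tau(p)(y).
\]
For a Borel set $S\subseteq W$, the \emph{lower} and \emph{upper values} of the
Blackwell game $\Gamma(S)$ are
\[
\lowerval(S)=\sup_\sigma\inf_\tau\mu_{\sigma,\tau}(S),\qquad
\upperval(S)=\inf_\tau\sup_\sigma\mu_{\sigma,\tau}(S).
\]
Always $\lowerval(S)\le\upperval(S)$. When the two are equal, $\Gamma(S)$ is
\emph{determined}, with \emph{value} $\val(S)$.
\end{defn}

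We will use the following standard description of $G_\delta$ sets.

\begin{lem}\label{Marking-Lemma}
For every $G_\delta$ set $D$ there is a set $H\subseteq P$, with $e\in H$, such
that a play lies in $D$ if and only if it hits infinitely many members of $H$.
\end{lem}

\begin{proof}
Write $D=\bigcap_k V_k$ with $W=V_0\supseteq V_1\supseteq\cdots$ open. Let
$d(p)$ be the largest $k\le|p|$ with $[p]\subseteq V_k$. Along a play, $d$ is
nondecreasing, and it is unbounded exactly when the play lies in $D$. Take
$H=\{e\}\cup\{pz : d(pz)>d(p)\}$.
\end{proof}

\subsection{One Round at a Time}

Let $h$ be a real function defined on the successors of $p$. For probability
distributions $\xi$ on $X$ and $\eta$ on $Y$, put
$h(p;\xi,\eta)=\sum_{x,y}\xi(x)\eta(y)\,h(p(x,y))$. Von Neumann's minimax
theorem \cite{Neumann} states that
\begin{equation}\label{Minimax}
\max_\xi\min_\eta h(p;\xi,\eta)=\min_\eta\max_\xi h(p;\xi,\eta).
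\end{equation}
We denote this number by $Th(p)$. It is a nondecreasing function of the numbers
$h(pz)$, and it equals $c$ if all of them equal $c$.

The next lemma is the only step of the proof that involves measures on $W$.

\begin{lem}\label{Strategy-Lemma}
Let $B\subseteq W$ be a Borel set, let $s,u:P\to[0,1]$, and let
$\delta_0,\delta_1,\ldots\ge0$.
\begin{enumerate}
\item[(a)] If $s(p)\le Ts(p)$ for all $p$, and $s$ is eventually $0$ along every
play outside $B$, then $\lowerval(B)\ge s(e)$.
\item[(b)] If $Tu(p)\le u(p)+\delta_{|p|}$ for all $p$, and $u$ is eventually
$1$ along every play in $B$, then $\upperval(B)\le u(e)+\sum_n\delta_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $E$ for expectation under $\mu_{\sigma,\tau}$. For any $h:P\to[0,1]$,
\[
E\,h(w_{|n+1})=\sum_{|p|=n}\mu_{\sigma,\tau}[p]\;h(p;\sigma(p),\tau(p)).
\]
(a) Let $\sigma(p)$ attain the maximum on the left of (\ref{Minimax}) for
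$h=s$. For every $\tau$, the sequence $E\,s(w_{|n})$ is then nondecreasing. By
Fatou's lemma, applied to $1-s$,
\[
\mu_{\sigma,\tau}(B)\ge E\limsup_n s(w_{|n})\ge\limsup_n E\,s(w_{|n})\ge s(e).
\]
(b) Let $\tau(p)$ attain the minimum on the right of (\ref{Minimax}) for $h=u$.
For every $\sigma$ we then have $E\,u(w_{|n+1})\le E\,u(w_{|n})+\delta_n$. By
Fatou's lemma,
\[
\mu_{\sigma,\tau}(B)\le E\liminf_n u(w_{|n})\le\liminf_n E\,u(w_{|n})
\le u(e)+\sum_n\delta_n. \qedhere
\]
\end{proof}

\subsection{Certificates}

Fix $\epsilon=2^{-m}$, where $m$ is a positive integer, and put
\[
\delta_n=\epsilon\,2^{-n-1},\qquad L_n=\{0,\delta_n,2\delta_n,\ldots,1\}.
\]
Each $L_n$ is finite, and $\sum_{n\ge0}\delta_n=\epsilon$.

\begin{defn}
Let $A$ be any set of plays and $p$ a position. A \emph{certificate for $A$ at
$p$} is a function $s$ on $\{q\in P: q\supseteq p\}$ such that
\begin{enumerate}
\item[(C1)] $s(q)\in L_{|q|}$ for all $q\supseteq p$;
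\item[(C2)] $s(q)\le Ts(q)$ for all $q\supseteq p$;
\item[(C3)] $s$ is eventually $0$ along every play in $[p]\setminus A$.
\end{enumerate}
Let $v_A(p)$ be the largest value of $s(p)$ among these certificates. It exists
because the zero function is a certificate and $L_{|p|}$ is finite.
\end{defn}

\begin{lem}\label{Certificate-Lemma}
Let $A\subseteq W$ and $p\in P$.
\begin{enumerate}
\item[(a)] $v_A(p)$ depends only on $A\cap[p]$, is nondecreasing in $A$, and
equals $1$ if $[p]\subseteq A$.
\item[(b)] If $s$ is a certificate for $A$ at $p$, then $s(q)\le v_A(q)$ for all
$q\supseteq p$.
\item[(c)] $Tv_A(p)\le v_A(p)+\delta_{|p|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $A$ enters only through (C3). If $[p]\subseteq A$, the constant $1$
is a certificate.

(b) The restriction of $s$ to $q$ and its extensions is a certificate at $q$.

(c) At each successor $pz$ choose a certificate for $A$ attaining $v_A(pz)$.
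Their domains are disjoint. Extend their union to $p$ by assigning to $p$ the
number $Tv_A(p)$, rounded down to a member of $L_{|p|}$. This gives a
certificate for $A$ at $p$, so $v_A(p)\ge Tv_A(p)-\delta_{|p|}$.
\end{proof}

\section{Determinacy Results}

\subsection{Enlarging a $G_\delta$-set}

Vervoort \cite[Theorem 3.7]{Vervoort}, following Davis, shows that a $G_\delta$
part of the winning set can be enlarged to an open set at an arbitrarily small
cost in lower value. For certificates there is no cost at all.

\begin{thm}\label{Enlargement-Theorem}
Let $D\subseteq A\subseteq W$, where $D$ is a $G_\delta$ set. Then there is an
open set $O\supseteq D$ with $v_{A\cup O}(e)=v_A(e)$.
\end{thm}

\sketch
Describe $D$ by a set $H$ as in Lemma~\ref{Marking-Lemma}. At every position in
$H$, player I starts a new certificate, made for the enlargement that is least
favourable to her at the next positions in $H$. Starting afresh then never
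lowers her number. If she starts afresh infinitely often, the play is in $D$
and she wins. Otherwise her last certificate applies.

\begin{proof}
Take $H$ from Lemma~\ref{Marking-Lemma}. For $p\in H$ put
\begin{equation}\label{Minimum}
g(p)=\min\{v_{A\cup O}(p) : O\text{ open},\ D\cap[p]\subseteq O\subseteq[p]\}.
\end{equation}
This is the minimum of a nonempty subset of $L_{|p|}$. Let $O_p$ be an open set
attaining it. We will construct a certificate $s$ for $A$ at $e$ with
$s(e)\ge g(e)$. Then $v_A(e)\ge v_{A\cup O_e}(e)\ge v_A(e)$, so $O=O_e$ is as
required.

For $p\in H$, let $H_p$ be the set of minimal proper extensions of $p$ in $H$,
and put
\[
U_p=\bigcup_{q\in H_p}O_q .
\]
Every play in $D\cap[p]$ hits some $q\in H_p$, and hence lies in $O_q$. So $U_p$
is one of the open sets allowed in (\ref{Minimum}), and we can choose a
certificate $s_p$ for $A\cup U_p$ at $p$ with $s_p(p)\ge g(p)$. The sets $[q]$
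with $q\in H_p$ are disjoint, so $U_p\cap[q]=O_q$ for these $q$. By
Lemma~\ref{Certificate-Lemma}(b) and (a),
\begin{equation}\label{Restart}
s_p(q)\le v_{A\cup U_p}(q)=v_{A\cup O_q}(q)=g(q)\le s_q(q)
\qquad\text{for }q\in H_p .
\end{equation}

For each position $r$ define
\[
s(r)=s_p(r),\quad\text{where $p$ is the longest member of $H$ with }
p\subseteq r.
\]
Then $s(e)=s_e(e)\ge g(e)$, and (C1) holds.

For (C2), let $r$ and $p$ be as above, and let $q$ be a successor of $r$. If
$q\notin H$, then $s(q)=s_p(q)$. If $q\in H$, then $q\in H_p$, and
$s(q)=s_q(q)\ge s_p(q)$ by (\ref{Restart}). Hence
$s(r)=s_p(r)\le Ts_p(r)\le Ts(r)$.

For (C3), let $w\notin A$. Then $w\notin D$, so there is a last $p\in H$ that $w$
hits. Since $w$ hits no member of $H_p$, it lies outside $A\cup U_p$. Hence
$s(w_{|n})=s_p(w_{|n})=0$ for all large $n$.
\end{proof}

\subsection{$G_{\delta\sigma}$-sets}

We can now prove Vervoort's theorem.

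\begin{thm}\label{Main-Theorem}
If $S\subseteq W$ is a $G_{\delta\sigma}$ set, then $\Gamma(S)$ is determined.
\end{thm}

\sketch
Enlarge the $G_\delta$ pieces of $S$ one after another. The best certified
prices rise to a limit $u$, which is unchanged at $e$ and is eventually $1$
along every play in $S$. Player I follows her best certificate for $S$, and
player II follows $u$.

\begin{proof}
Put $c=v_S(e)$. Lemma~\ref{Strategy-Lemma}(a), applied to a certificate
attaining $c$, gives $\lowerval(S)\ge c$.

Write $S=\bigcup_{k\ge1}D_k$ with each $D_k$ a $G_\delta$ set, and put $A_0=S$.
Using Theorem~\ref{Enlargement-Theorem}, choose successively open sets
$O_k\supseteq D_k$ such that $A_k=A_{k-1}\cup O_k$ satisfies $v_{A_k}(e)=c$. Let
$O=\bigcup_k O_k$, so that $S\subseteq O$.

For each $p$, the sequence $v_{A_k}(p)$ is nondecreasing and lies in the finite
set $L_{|p|}$. Let $u(p)$ be its eventual value. Then $u(e)=c$. For given $p$
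and large $k$, the functions $u$ and $v_{A_k}$ agree at $p$ and at its finitely
many successors, so Lemma~\ref{Certificate-Lemma}(c) gives
$Tu(p)\le u(p)+\delta_{|p|}$. If $w\in O_k$, then
$[w_{|n}]\subseteq O_k\subseteq A_k$ for all large $n$, and for these $n$ we have
$u(w_{|n})=1$ by Lemma~\ref{Certificate-Lemma}(a). Thus
Lemma~\ref{Strategy-Lemma}(b) applies to $u$ and $O$, and
\begin{equation}\label{Sandwich}
c\le\lowerval(S)\le\upperval(S)\le\upperval(O)\le c+\epsilon .
\end{equation}
Since $\epsilon=2^{-m}$ can be taken arbitrarily small,
$\lowerval(S)=\upperval(S)$.
\end{proof}

In particular, open and closed games are determined. The proof also yields the
approximation by open sets noted in \cite[Remark 3.11]{Vervoort}, and its
counterpart for closed sets. Martin \cite{Martin98} proved both for all Borel
sets.

\begin{cor}
If $S$ is a $G_{\delta\sigma}$ set, then
\[
\val(S)=\inf\{\val(O): O\supseteq S\text{ open}\}
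=\sup\{\val(K): K\subseteq S\text{ closed}\}.
\]
\end{cor}

\begin{proof}
The first equality follows from (\ref{Sandwich}). For the second, let $s$ be a
certificate for $S$ at $e$ with $s(e)=c$. The plays along which $s$ never
vanishes form a closed set $K\subseteq S$. Change $s$ to $0$ at every position
that follows a zero of $s$. This preserves (C2), and gives a certificate for $K$
with the same value at $e$. By Lemma~\ref{Strategy-Lemma}(a) and
(\ref{Sandwich}), $\val(K)\ge c\ge\val(S)-\epsilon$.
\end{proof}

\begin{rem}\label{Davis-Remark}
Suppose that in each round player II sees the move of player I before making
his own. Take $Th(p)=\max_x\min_y h(p(x,y))$, and $L_n=\{0,1\}$ for all $n$. No
rounding occurs in Lemma~\ref{Certificate-Lemma}(c), so the construction above
gives a certificate $s$ for $S$ and a function $u\ge Tu$ with
$s(e)=u(e)\in\{0,1\}$. If this number is $1$, player I can keep $s$ equal to
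$1$, and the play lies in $S$. If it is $0$, player II can keep $u$ equal to $0$,
and the play lies outside $S$. This is Davis's theorem \cite{Davis} for finite
move sets. Simultaneous moves therefore add only the rounding, the minimax
theorem and Lemma~\ref{Strategy-Lemma} to a proof for perfect information.
\end{rem}

\end{document}
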